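\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Gibbs measures of typical non-conformal maps]{The Singularity Spectrum of Gibbs Measures for Typical Non-conformal Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add a small random wavelet series to a dominated expanding map of the $d$-torus and determine, almost surely, the singularity spectrum of every Gibbs measure of the resulting map. The formula covers both the increasing and the decreasing part of the spectrum. It need not be concave, so the multifractal formalism can fail for typical smooth maps. The proof resamples a few wavelet coefficients and follows orbits which avoid their supports.
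\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singularity spectrum of a Gibbs measure}

For a probability measure $\mu$ on a torus and $\alpha\ge0$, let
\[
E_\mu(\alpha)=\Big\{x:\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},
\]
and let $\widetilde E_\mu(\alpha)$ be the subset on which the limit exists. The function $\alpha\mapsto\dim_HE_\mu(\alpha)$ is the singularity spectrum of $\mu$. The multifractal formalism of \cite{HJKPS} predicts that it is the Legendre transform of the $L^q$ spectrum, and in particular that it is concave. For Gibbs measures of conformal expanding maps this was proved by Rand \cite{Ra} and by Pesin and Weiss \cite{PW}.

For non-conformal maps, computing the spectrum is a long-standing problem; see \cite{BG,CP} for surveys of the non-conformal theory. A ball is now crossed by exponentially many thin cylinders, so its mass cannot be read from one orbit. Explicit answers are known for diagonal linear maps \cite{Ki,Ol,BM,JR}. For self-affine measures with random perturbations, Falconer \cite{Fa} found the $L^q$ spectrum for $q>1$. For almost every choice of translations, Barral and Feng \cite{BF1} obtained part of the singularity spectrum under additional hypotheses. B\'ar\'any, Simon and \'Spiewak \cite{BSS} reached the decreasing part for typical self-similar measures of small similarity dimension.

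Recent progress in the non-conformal case concerns other quantities. Feng and Simon \cite{FS} computed dimensions of sets and measures in certain nonlinear families. Li, Pan, Tong and Xu \cite{LPTX} found the dimension of generic surface repellers, and of Bernoulli measures on dominated non-integrable horseshoe repellers. Self-affine sets and measures in $\R^d$ are treated in \cite{LPZ}, and level sets of their Lyapunov exponents in \cite{BMo}. As far as we know, the singularity spectrum has not been determined for typical non-conformal expanding maps, even on the $2$-torus. We determine it for dominated maps in every dimension.

\subsection{Expanding maps perturbed by random wavelet series}

Let $d\ge2$ and give $\R^d$ the maximum norm. Let $\Gamma$ be a lattice with a half-open fundamental parallelepiped $Q\subset B(0,1)$. Write $x=(x_{\le j},x_{>j})\in\R^j\times\R^{d-j}$ and $\mathcal C_j=\{x:|x_{\le j}|\le|x_{>j}|\}$. Let $f$ be a $C^2$ map of $\mathbb T=\R^d/\Gamma$ such that:
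\begin{itemize}
\item[(A1)] At every point $\|Df^{-1}\|<1$, and $Df$ maps $\mathcal C_j\setminus\{0\}$ into the interior of $\mathcal C_j$ for $1\le j<d$.
\end{itemize}
This condition is $C^1$-open. In an eigenbasis it holds for every linear expanding map whose eigenvalues have distinct moduli.

Fix a $C^\infty$ function $0\le\psi\le1$ which equals $1$ on $B(0,3)$ and is supported in $B(0,4)$. Put
\[
F(x)=f(x)+\sum_{J\ge0}c_J\sum_{w\in2^{-J}\Gamma}\pi_{J,w}\,\psi\big(2^J(x-w)\big).
\]
The vectors $\pi_{J,w}$, indexed by $J$ and $w$ mod $\Gamma$, are independent and uniform in $[-1,1]^d$. We assume:
\begin{itemize}
\item[(A2)] $c_J>0$, $\log(1/c_J)=O(J\log J)$ as $J\to\infty$, and $\sum_J4^Jc_J\le1$ is so small that every sample $F$ satisfies (A1).
\end{itemize}
If $f$ is $C^\infty$ and $c_J=\epsilon(J+1)^{-J}$, then $F$ is $C^\infty$. The map $F$ is drawn once and then iterated.

\subsection{Main result}

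Let $\M$ be the set of $F$-invariant probability measures. For $\eta\in\M$ let $h(\eta)$ be its entropy and $0<\chi_1(\eta)<\dots<\chi_d(\eta)$ its mean Lyapunov exponents, and put $\chi^j=\chi_1+\dots+\chi_j$. Let $\mu$ be the Gibbs measure of a H\"older potential $\varphi:\mathbb T\to\R$, normalized to have pressure $0$, and put $I(\eta)=-\int\varphi\,d\eta$. Define $\beta_1,\dots,\beta_{d-1}$ recursively by
\begin{equation}\label{beta}
\beta_j=\min\Big\{\frac{I-h+\chi^j-\sum_{i<j}\beta_i\chi_i}{\chi_j}(\eta):\ \eta\in\M,\ h(\eta)\ge\chi^j(\eta)\Big\}.
\end{equation}
With $b_j=\beta_1+\dots+\beta_j$, define two functions on $\M$:
\[
D=\min_{1\le k\le d}\Big(k-1+\frac{h-\chi^{k-1}}{\chi_k}\Big),\qquad
a=\min_{1\le k\le d}\Big(b_{k-1}+\frac{I-\sum_{i<k}\beta_i\chi_i}{\chi_k}\Big).
\]
The first is the Lyapunov dimension. Write $a(\M)=[\alpha_-,\alpha_+]$.

\begin{theorem}\label{main}
With probability $1$, the following holds for all H\"older potentials $\varphi$. The set $E_\mu(\alpha)$ is empty if $\alpha\notin[\alpha_-,\alpha_+]$, and for every $\alpha\in(\alpha_-,\alpha_+)$,
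\[
\dim_HE_\mu(\alpha)=\dim_H\widetilde E_\mu(\alpha)=\mathcal S(\alpha):=\max\{D(\eta):\eta\in\M,\ a(\eta)=\alpha\}.
\]
\end{theorem}

\begin{remark}{\rm
(1) We always have $\beta_j\ge1$, with equality if $j\le D(\mu)$. Informally, when $j>D(\mu)$, most thin tubes of codimension $j$ miss the $\mu$-typical cylinders, and \eqref{beta} selects the heaviest family of cylinders which is large enough to meet them.

(2) The theorem makes no claim at the two endpoints $\alpha_\pm$, nor for maps violating (A1), nor for repellers smaller than $\mathbb T$.

(3) The spectrum need not be concave. Take $f=\operatorname{diag}(2,3)$ and a potential for which $\min I<\log2<h(\mu)$. A suitable multiple of a smooth function with a unique maximum at $0$ will do, after normalization. The function $e(y)=\max\{h(\eta):I(\eta)=y\}$ is smooth near $\log2$, with $e(\log2)<\log2$ and $e'(\log2)\ge1$. For $f$ itself and $\alpha$ near $1$,
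\[
\mathcal S(\alpha)\log2=\begin{cases}e(\alpha\log2),&\alpha\le1,\\ e(\log2+(\alpha-1)\log3),&\alpha\ge1.\end{cases}
\]
The slope jumps upwards at $1$. If $F$ is $C^1$-close to $f$, the conjugacy between them preserves $h$ and changes $I,\chi_1,\chi_2$ uniformly little, so $\mathcal S$ remains non-concave. Hence for small $(c_J)$ the multifractal formalism fails almost surely.
}\end{remark}

Our strategy comes from Jin's work \cite{Jin} on graphs and ranges of random wavelet series. There one freezes all coefficients but one, and restricts the auxiliary Gibbs measures to orbits which avoid a small set where the remaining coefficient gives no control. In \cite{Jin} this set surrounds the zeros of the wavelet. Here control is lost when an orbit returns to the wavelet, so the set to be avoided is its support. A coefficient then moves cylinders across a tube without moving the tube. Since the spectrum depends on exceptional points, we need estimates valid for \emph{every} ball, from above and from below. We obtain them by releasing many coefficients at once.

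Three other ideas are borrowed. The use of many independent perturbations to defeat an exponential union bound follows Tsujii \cite{Ts}. The use of independent trials to produce an intersection in every position follows Moreira and Yoccoz \cite{MY}. A countable family of reference measures serves all potentials at once, as in \cite{BSS}. We also note that $\beta_1$ is analogous to the slope of the linear part of the $L^q$ spectrum found in \cite{BF2}.

Section~\ref{prelim} collects deterministic facts. Section~\ref{pmain} derives Theorem~\ref{main} from three estimates on the mass of balls, and Section~\ref{pkey} proves them.

\section{Coding, dominated splitting and Gibbs measures}\label{prelim}

Sets and measures on $\mathbb T$ are identified with their periodic lifts, and $\Leb(Q)=1$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on points, words or scales. Those which do not involve a potential are also independent of the sample.

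\subsection{Coding}

The map $F$ lifts to a $\lambda_1$-Lipschitz diffeomorphism of $\R^d$ whose inverse is $\lambda$-Lipschitz, with $\lambda<1$. It satisfies $F(x+\gamma)=F(x)+f_*\gamma$ for $\gamma\in\Gamma$. Let $\A$ be a set of representatives of $\Gamma/f_*\Gamma$. For $e\in\A$ put $g_e(z)=F^{-1}(z+e)$, and for a word $u=u_1\cdots u_t$ put $g_u=g_{u_1}\circ\dots\circ g_{u_t}$. Fix a closed ball $U\supset B(0,5)$ mapped into itself by all $g_e$, for all samples. We say that $u$ \emph{meets} a set if $g_u(U)$ does. In that case so do the prefixes of $u$.

The \emph{cells of order} $t$ are the sets $F^{-t}(Q+\gamma)$, $\gamma\in\Gamma$. They partition $\R^d$, and modulo $\Gamma$ they are exactly the sets $g_u(Q)$ with $|u|=t$. Hence
\begin{equation}\label{mult}
\text{a ball of radius $\lambda_1^{-t}$ in $\mathbb T$ is met by $O(1)$ words of length $t$.}
\end{equation}
So $\Pi(\omega)=\lim_tg_{\omega_1\cdots\omega_t}(0)$ is a bounded-to-one factor map from the shift on $\A^{\mathbb N}$ onto $(\mathbb T,F)$. In particular it preserves entropy.

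For a H\"older function $\phi$ on $\mathbb T$, let $S_t\phi$ be its Birkhoff sums and put $\phi(u)=S_{|u|}\phi(g_u0)$. Then $S_t\phi(x)-S_t\phi(y)=O(1)$ when $|F^tx-F^ty|=O(1)$ in $\R^d$, and $\phi(uv)=\phi(u)+\phi(v)+O(1)$.

\subsection{Dominated splitting}

By the cone criterion \cite{BoG}, (A1) gives a dominated splitting into lines along each orbit. The sum of the $j$ weakest lines depends only on the forward orbit, and is a H\"older bundle on $\mathbb T$. Let $\chi^j=\chi_1+\dots+\chi_j$ be the logarithm of the Jacobian of $F$ on it. After replacing the H\"older functions $\chi_i$ by their averages over a fixed long time, we have $0<\chi_1<\dots<\chi_d$ pointwise, and $\chi_i(\eta)=\int\chi_i\,d\eta$. Domination gives the following at every $x$:
\begin{itemize}
\item $DF^t$ expands vectors of $\mathcal C_j$ by a factor $\gtrsim e^{S_t\chi_{j+1}}$;
\item it expands vectors mapped into $\R^j\times0$ by a factor $\lesssim e^{S_t\chi_j}$;
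\item its inverse multiplies volume on $\R^j\times0$ by a factor comparable to $e^{-S_t\chi^j}\asymp\|\wedge^j(DF^t)^{-1}\|$.
\end{itemize}

\begin{lemma}\label{geo}
Let $0\le j\le d$, $r>0$, $0<\delta\lesssim1$, and
\[
Y=\{y\in\R^d:|y_{\le j}-x_{\le j}|\le r,\ |F^ty-F^tx|\le\delta\}.
\]
Then $\Leb(F^tY)\lesssim r^je^{S_t\chi^j(x)}\delta^{d-j}$, and the reverse inequality holds if $re^{S_t\chi_j(x)}\lesssim\delta$. Moreover $|y-x|\lesssim r+\delta e^{-S_t\chi_{j+1}(x)}$ on $Y$. (Conditions and terms involving $\chi_0$ or $\chi_{d+1}$ are omitted.)
\end{lemma}

\begin{proof}
Call translates of $\R^j\times0$ horizontal. By cone invariance, the $F^t$-preimage of a horizontal plane is a $1$-Lipschitz graph over all of $\R^j$. Likewise $\mathcal L=F^t\{y:y_{\le j}=x_{\le j}\}$ is a $1$-Lipschitz graph over $\R^{d-j}$. On a horizontal plane the map $z\mapsto(F^{-t}z)_{\le j}$ is thus bijective, with Jacobian $\asymp e^{-S_t\chi^j(x)}$ inside $B(F^tx,\delta)$. Fubini's theorem gives the upper bound.

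Take the horizontal plane through $z_0\in\mathcal L\cap B(F^tx,\delta/2)$. The inverse of the above map sends $x_{\le j}$ to $z_0$, and its derivative is $\lesssim e^{S_t\chi_j(x)}$ while its values stay in $B(F^tx,\delta)$. So it sends $B(x_{\le j},r/C)$ into that ball, which gives the lower bound.

For $y\in Y$, let $z_0$ be the point of $\mathcal L$ on the horizontal plane of $F^ty$. Then $|y-F^{-t}z_0|\le r$ and $|F^{-t}z_0-x|\lesssim\delta e^{-S_t\chi_{j+1}(x)}$.
\end{proof}

From now on $r=e^{-n}$, and
\[
W(u)=W_n(u)=\exp\Big(-\sum_{i=1}^d(n-\chi_i(u))^+\Big).
\]
Apply Lemma~\ref{geo} with $j=\#\{i:\chi_i(u)<n\}$. For a suitable $C$ and all $z\in U$ we get
\begin{equation}\label{vol}
\begin{gathered}
\Leb(U\cap g_u^{-1}B(x,r))\lesssim W(u),\\
\Leb(B(z,1)\cap g_u^{-1}B(g_uz,Cr))\gtrsim W(u).
\end{gathered}
\end{equation}
By the second bound and a packing argument, for all real $n\ge0$,
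\begin{equation}\label{cover}
g_u(U)\text{ is covered by $O(1/W_n(u))$ balls of radius }e^{-n}.
\end{equation}

\subsection{Gibbs measures}

We use the following standard facts \cite{Bo,PU}. Entropy is affine and upper semicontinuous on $\M$. For H\"older $\phi$, the pressure $P(\phi)=\max_\eta(h(\eta)+\int\phi\,d\eta)$ is attained by a unique measure, the Gibbs measure of $\phi$, which is the derivative of $P$ at $\phi$. It is the image under $\Pi$ of a measure giving mass $\asymp e^{\phi(u)-|u|P(\phi)}$ to each cylinder $[u]$. It gives mass $\asymp e^{S_t\phi(x)-tP(\phi)}$ to $F^{-t}B(F^tx,1)$, and mass $\lesssim\delta^\theta$ to balls of radius $\delta$, for some $\theta>0$. Birkhoff averages satisfy exponential large deviation bounds under it. Finally $h\le\chi^d$ on $\M$, with equality for the absolutely continuous measure $\eta_{ac}$.

Let $(p_i)_{i\ge1}$ enumerate the measures on $\A^{\mathbb N}$ under which consecutive blocks of some fixed length are i.i.d.\ with positive rational probabilities. This list is not random. If $P(\phi)=0$ and $\epsilon>0$, long blocks give an index $i$ with
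\begin{equation}\label{approx}
|\log p_i[v]-\phi(v)|\le\epsilon|v|+O(1)\quad\text{for all }v.
\end{equation}
Put $\pp(v)=\sum_i2^{-i}p_i[v]$. Then
\begin{equation}\label{univ}
e^{\phi(v)}\le e^{o(n)}\pp(v)\quad\text{if }P(\phi)\le0\text{ and }|v|=O(n).
\end{equation}

\subsection{The exponents $\beta_j$}

On $\M$ put $G_j=h-\chi^j$ and $H_j=I-\sum_{i\le j}\beta_i\chi_i$. By \eqref{beta}, $H_j\ge G_j$ wherever $G_j\ge0$, with equality at a minimizer $\eta_j$.

\begin{lemma}\label{mul}
We have $\beta_j\ge1$, and there are $1=q_0\ge q_1\ge\dots\ge q_{d-1}>0$ with $G_j\le q_jH_j$ on $\M$. If $j\le D(\mu)$, then $\beta_1=\dots=\beta_j=1$ and we can take $q_j=1$, $\eta_j=\mu$. Otherwise $G_j(\eta_j)=H_j(\eta_j)=0$.
\end{lemma}

\begin{proof}
The case $j=0$ is $h\le I$. Assume the statement for $j-1$. If $G_j\ge0$, then $H_{j-1}\ge(G_j+\chi_j)/q_{j-1}$. The quotient in \eqref{beta} is $(H_{j-1}-G_j)/\chi_j$, so $\beta_j\ge1/q_{j-1}\ge1$. If $j\le D(\mu)$, then $\mu$ is admissible in \eqref{beta} and gives the value $1$, which settles this case.

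Let $j>D(\mu)$. The convex set $(G_j,H_j-G_j)(\M)$ misses the quadrant $(0,\infty)\times(-\infty,0)$, and $G_j(\eta_{ac})>0$. A separating line gives $q_j\in(0,1]$ with $G_j\le q_jH_j$. If $q_j=1$, evaluation at $\mu$ gives $\beta_1=\dots=\beta_j=1$. Then $h(\eta_j)=I(\eta_j)$, so $\eta_j=\mu$, although $G_j(\mu)<0$. Hence $q_j<1$, which forces $G_j(\eta_j)=H_j(\eta_j)=0$. Finally, if $q_{j-1}<1$, evaluating $G_j\le q_jH_j$ at $\eta_{j-1}$ gives $q_j\le1/\beta_j\le q_{j-1}$.
\end{proof}

Put $b_d=\infty$ and define the potentials
\begin{align*}
\Phi^s&=\chi^{k-1}+(s-k+1)\chi_k,&&k-1\le s\le k,\\
\Psi^\alpha&=\textstyle\sum_{i<k}\beta_i\chi_i+(\alpha-b_{k-1})\chi_k,&&b_{k-1}\le\alpha\le b_k.
\end{align*}
Then $D(\eta)$ is the solution $s$ of $\int\Phi^sd\eta=h(\eta)$, and $a(\eta)$ is the solution $\alpha$ of $\int\Psi^\alpha d\eta=I(\eta)$. We have $\Psi^\alpha=\Phi^\alpha$ for $\alpha\le D(\mu)$, so $a(\mu)=D(\mu)\le a(\eta_{ac})$. Also
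\begin{equation}\label{WPhi}
W_n(u)\le e^{\Phi^s(u)-sn},\quad\text{with equality if }n=\chi_{\lceil s\rceil}(u).
\end{equation}
Lemma~\ref{mul} says that
\begin{equation}\label{phij}
\phi_j:=q_j(\varphi+\Psi^{b_j})-\chi^j\quad\text{satisfies }P(\phi_j)\le0.
\end{equation}
The monotonicity of $q_j$ is used through the next lemma.

\begin{lemma}\label{abel}
Let $1\ge q_1\ge\dots\ge q_k>0$, let $X_1,\dots,X_k$ be functions on a finite set, and put $Y_j=\sum_{i\ge j}q_iX_i$. If all $Y_j\le M$ and $\sum_ve^{Y_1(v)}\le e^M$, then $\sum_ve^{(X_1+\dots+X_k)(v)}\le e^{M/q_k}$.
\end{lemma}

\begin{proof}
With $q_0=1$, we have $\sum_jX_j=Y_1+\sum_j(q_j^{-1}-q_{j-1}^{-1})Y_j$. This is at most $Y_1+(q_k^{-1}-1)M$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pmain}

Let $N=K_0n$, where the non-random integer $K_0$ is so large that $\lambda^N\operatorname{diam}U\le r$ and $\chi_1(u)\ge n$ for $|u|=N$. Our main intermediate result is the following.

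\begin{theorem}\label{key}
With probability $1$, every Gibbs measure $\mu$ has these properties as $n\to\infty$.
\begin{itemize}
\item[(i)] Uniformly in $x$,
\[
\mu(B(x,r))\le e^{o(n)}\max\{e^{\varphi(u)}W(u):|u|\le N,\ u\text{ meets }B(x,4r)\}.
\]
\item[(ii)] Uniformly in $x$ and in $t=O(n)$ with $S_t\chi_d(x)\ge n$,
\[
\log\mu(B(x,Cr))\ge S_t\varphi(x)-\sum_{i<d}\beta_i(n-S_t\chi_i(x))^+-o(n).
\]
\item[(iii)] For every Gibbs measure $\eta$, we have $\eta\big(\widetilde E_\mu(a(\eta))\big)=1$.
\end{itemize}
\end{theorem}

We now deduce Theorem~\ref{main}. Mixing with $\eta_{ac}$ does not decrease $D$. So for $\alpha\in[\alpha_-,\alpha_+]$,
\begin{equation}\label{mono}
\mathcal S(\alpha)=\begin{cases}\max\{D(\eta):a(\eta)\le\alpha\},&\alpha\le a(\eta_{ac}),\\ \max\{D(\eta):a(\eta)\ge\alpha\},&\alpha\ge a(\eta_{ac}).\end{cases}
\end{equation}
We will use the minimax theorem \cite{Si} in the form
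\[
\inf_qP(\phi+q\phi')=\max_\eta\inf_q\Big(h(\eta)+\int(\phi+q\phi')\,d\eta\Big),
\]
where $q$ ranges over any interval. Until Section~\ref{empty}, $\alpha\in(\alpha_-,\alpha_+)$.

\subsection{Lower bound estimation}

Let $s=\mathcal S(\alpha)$. The function $q\mapsto P(q(\varphi+\Psi^\alpha)-\Phi^s)$ tends to $+\infty$ at both ends of $\R$. At a minimum, the corresponding Gibbs measure $\eta$ has $a(\eta)=\alpha$. It maximizes $h-\int\Phi^s$ under this constraint, so $D(\eta)=s$. By (iii) applied to the pair $(\eta,\eta)$, it has local dimension $s$ almost everywhere. By (iii) applied to $(\mu,\eta)$, it is carried by $\widetilde E_\mu(\alpha)$. Hence $\dim_H\widetilde E_\mu(\alpha)\ge s$.

\subsection{Upper bound for $\alpha<D(\mu)$}

The bound $\dim_HE_\mu(\alpha)\le\alpha$ holds for any measure, so we may take $\mathcal S(\alpha)<s\le\alpha$. By \eqref{mono} and minimax there is $q\ge0$ with $P(q(\varphi+\Phi^\alpha)-\Phi^s)<0$. Evaluation at $\mu$ shows that $q>1$. Choose $\alpha'\in(\alpha,d)$ such that $\phi=q(\varphi+\Phi^{\alpha'})-\Phi^s$ still has negative pressure.

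Let $x\in E_\mu(\alpha)$. By (i), for infinitely many $n$ the ball $B(x,4r)$ is met by a word $u$ with
\begin{equation}\label{heavy}
e^{\varphi(u)}W_n(u)\ge e^{-\alpha'n}.
\end{equation}
By \eqref{WPhi}, this implies $n\lesssim|u|$ and $(\varphi+\Phi^{\alpha'})(u)\ge0$. Let $k=\lceil s\rceil$. Use \eqref{cover} to cover the $4r$-neighbourhood of $g_u(U)$ by balls of radius $\max(r,e^{-\chi_k(u)})$. If $\chi_k(u)\le n$, the $s$-th powers of the radii sum to $O(e^{-\Phi^s(u)})$. Otherwise their sum is
\[
\lesssim e^{-sn}/W_n(u)\le e^{\varphi(u)+(\alpha'-s)n}\le e^{(\varphi+\Phi^{\alpha'}-\Phi^s)(u)}.
\]
In both cases it is $O(e^{\phi(u)})$. The total over all pairs $(n,u)$ satisfying \eqref{heavy} is $\lesssim\sum_u|u|e^{\phi(u)}<\infty$. Hence $\dim_HE_\mu(\alpha)\le s$.

\subsection{Upper bound for $D(\mu)\le\alpha\le a(\eta_{ac})$}

Choose $k$ with $b_{k-1}<\alpha\le b_k$. By Lemma~\ref{mul}, the measure $\eta_{k-1}$ satisfies $a\le\alpha$, $D\ge k-1$ and $G_{k-1}=q_{k-1}H_{k-1}$. Let $s>\mathcal S(\alpha)\ge k-1$ and put $\Phi=\chi^{k-1}+(s-k+1)\chi_k$. We claim that
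\begin{equation}\label{claim}
P(q(\varphi+\Psi^\alpha)-\Phi)<0\quad\text{for some }q\in(0,q_{k-1}].
\end{equation}
Otherwise minimax gives $\eta$ with $h-\int\Phi\ge q_{k-1}(I-\int\Psi^\alpha)^+$. Suppose first that $I>\int\Psi^\alpha$ at $\eta$. The affine function
\[
h-\textstyle\int\Phi-q_{k-1}\big(I-\int\Psi^\alpha\big)=G_{k-1}-q_{k-1}H_{k-1}+\text{const}\cdot\chi_k
\]
is nonnegative at $\eta$. So the constant is nonnegative, and the function is nonnegative at $\eta_{k-1}$ too. After mixing $\eta$ with $\eta_{k-1}$ if necessary, we thus have $I\le\int\Psi^\alpha$ and $h\ge\int\Phi$ in all cases. Moreover $h\le\chi^k$. This is automatic for $k=d$, and for $k<d$ it follows from $G_k\le q_kH_k\le0$. Therefore $D(\eta)\ge s$, contrary to \eqref{mono}. This proves \eqref{claim}.

For this subsection only, let $q_k=q$ and let $\phi_k$ be the potential in \eqref{claim}. Cut each infinite word at the first times when $\chi_k,\dots,\chi_1$ of its prefix reach $n$. This gives blocks $v_k,\dots,v_1$, possibly empty, of total length at most $N$. Put
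\[
X_k=(\varphi+\Psi^\alpha)(v_k),\qquad X_j=(\varphi+\Psi^{b_j})(v_j)\quad(j<k).
\]
Since $\chi_j(v_k\cdots v_j)=n+O(1)$, with the notation of Lemma~\ref{abel} we have
\begin{gather*}
\textstyle\sum_jX_j=\varphi(v_k\cdots v_1)+\alpha n+O(1),\\
e^{Y_j}\asymp r^{-s}\,W(v_k\cdots v_j)\textstyle\prod_{i=j}^ke^{\phi_i(v_i)}.
\end{gather*}
Let $B$ range over the balls of radius $2r$ centred on a maximal $r$-separated set. Let $e^{M(B)}$ be the sum of $e^{Y_j}$ over all $j$ and all prefixes $v_k\cdots v_j$ meeting $B$. Lemma~\ref{abel} gives $\mu(B)\lesssim r^\alpha e^{M(B)/q}$. By \eqref{cover}, \eqref{phij} and \eqref{claim},
\[
\sum_B(r^{-\alpha}\mu(B))^q\lesssim\sum_Be^{M(B)}\lesssim n^dr^{-s}.
\]
So only $O(n^dr^{-s-\epsilon})$ of these balls have mass at least $r^{\alpha+\epsilon}$. Each point of $E_\mu(\alpha)$ lies in such a ball for infinitely many $n$. Letting $\epsilon\to0$ gives $\dim_HE_\mu(\alpha)\le s$.

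\subsection{Upper bound for $\alpha>a(\eta_{ac})$}

Let $0<\alpha'<\alpha$ and $b_{k-1}\le\alpha'\le b_k$. For $n=\lfloor S_t\chi_k(x)\rfloor$, (ii) reads
\begin{equation}\label{low}
\log\mu(B(x,Cr))\ge S_t(\varphi+\Psi^{\alpha'})(x)-\alpha'n-o(n).
\end{equation}
Hence if $\Pi(\omega)\in E_\mu(\alpha)$, all long prefixes $u$ of $\omega$ satisfy $(\varphi+\Psi^{\alpha'})(u)\le0$.

Let $\mathcal S(\alpha)<s\le d$. By \eqref{mono} and minimax, there are $q\le0$ and $\alpha'<\alpha$ with $P(q(\varphi+\Psi^{\alpha'})-\Phi^s)<0$. So $\sum e^{-\Phi^s(u)}$ converges over the above words. By \eqref{cover} and \eqref{WPhi}, $\dim_HE_\mu(\alpha)\le s$.

\subsection{The empty level sets}\label{empty}

If $\alpha'>\alpha_+$, then $\varphi+\Psi^{\alpha'}$ has positive integral for all $\eta\in\M$. So its Birkhoff sums are eventually positive, and \eqref{low} bounds every lower local dimension by $\alpha'$. If $\alpha'<\alpha_-$, then $(\varphi+\Phi^{\alpha'})(u)$ is bounded above. So (i) and \eqref{WPhi} give $\mu(B(x,r))\le r^{\alpha'-o(1)}$. \qed

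\section{Proof of Theorem~\ref{key}}\label{pkey}

\subsection{Main proof}

Put $\Lambda=\exp(n^{2/3})$ and $V(u,R)=\Leb(U\cap g_u^{-1}R)$. Each part of the theorem rests on one proposition. These are proved afterwards.

\begin{proposition}\label{up}
Fix $K\ge1$. Let a word $u_0$, a probability vector $p$ on $\A^\ell$ and a Borel set $R\subset\R^d$ be non-random, with $|u_0|+\ell\le Kn$. For $n\ge n_0(K)$, outside an event of probability $\exp(-n^{3/2})$,
\[
\sum_{|v|=\ell}p[v]\,V(u_0v,R)\le\Lambda\max_{|v|\le\ell}p[v]\,V(u_0v,R),
\]
where $p[v]$ is the mass of the words with prefix $v$.
\end{proposition}

\begin{proof}[Proof of (i)]
Take $u_0$ empty, $\ell=N$ and $p=p_i$. Let $R$ run through the balls of $\mathbb T$ of radius $3r$ centred on a maximal $r$-separated set. By the Borel--Cantelli lemma, almost surely for each $i$ the conclusion holds for all these $R$ when $n$ is large. Given $x$, choose $R$ with $B(x,2r)\subset R\subset B(x,4r)$. A word $v$ of length $N$ meeting $B(x,r)$ has $V(v,R)=\Leb(U)$. Now use \eqref{approx} and \eqref{vol}, and let $\epsilon\to0$.
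\end{proof}

Let $\W$ be a set of words of a common length $L_0$. For $\ell\in L_0\mathbb N$, let $\W_\ell$ be the set of their concatenations of length $\ell$. Call $\W$ \emph{$j$-rich} for $F$ if $\#\W\cdot\|\wedge^jDg_v(0)\|>C_1$ for all $v\in\W$. This is a $C^1$-open condition. The constant $C_1$ is chosen so large that, for $p$ uniform on $\W_\ell$, richness implies
\begin{equation}\label{rich}
p[v]\,e^{\chi^j(v)}\le C(\W)\quad\text{for all }|v|\le\ell.
\end{equation}

\begin{proposition}\label{down}
Put $m_0=2\lceil n^{4/5}\rceil+1$. With probability $1$ the following holds for all $1\le j<d$, all $j$-rich $\W$, all $K\ge1$ and all large $n$. For every $x\in\R^d$ and $t,\ell\le Kn$ with $\ell\in L_0\mathbb N$, there are at least
\[
e^{-o(n)}\,\#\W_\ell\,\min_{v\in\W_\ell}e^{-\chi^j(v)}
\]
points $y$, lying in distinct cells of order $t+m_0+\ell$, such that
\[
|F^ty-F^tx|\lesssim1,\qquad|y-x|\lesssim r+e^{-S_t\chi_{j+1}(x)},
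\]
and $F^{t+m_0}y\in g_v(Q)+\Gamma$ for some $v\in\W_\ell$.
\end{proposition}

\begin{proof}[Proof of (ii)]
Write $n_i=(n-S_t\chi_i(x))^+$. We show by induction on $j<d$ that if $n_{j+1}=0$ and $t=O(n)$, then
\begin{multline}\label{ind}
\log\mu\{y:|y-x|\le C'_jr,\ |F^ty-F^tx|\le C'_j\}\\
\ge S_t\varphi(x)-\sum_{i\le j}\beta_in_i-o(n).
\end{multline}
For $j=0$ this is the Gibbs property. Let $j\ge1$. We may assume $n_j>0$.

Given $\epsilon>0$, mix $\eta_j$ with a little of $\eta_{ac}$ to get $\eta$ with $G_j(\eta)>0$ and $(H_j-G_j)(\eta)<\epsilon$. On the full shift, ergodic measures approximate any invariant measure weakly and in entropy \cite{EKW}. So the Shannon--McMillan--Breiman theorem gives, for any $\epsilon'>0$ and large $L_0$, a set $\W$ of at least $e^{L_0(h(\eta)-\epsilon')}$ words on which the averages of $\varphi,\chi_1,\dots,\chi_d$ are within $\epsilon'$ of their $\eta$-integrals. For $\epsilon'<\epsilon$ small and $L_0$ large, $\W$ is $j$-rich, and the averages on all concatenations are within $\epsilon$.

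Let $\ell$ be the least multiple of $L_0$ with $\ell(\chi_j(\eta)-\epsilon)\ge n_j$, and put $t'=t+m_0+\ell$. Proposition~\ref{down} gives at least $e^{\ell G_j(\eta)-O(\epsilon n)}$ points $y$. For large $n$ each satisfies $S_{t'}\chi_j(y)\ge n$, and
\begin{align*}
S_{t'}\varphi(y)&=S_t\varphi(x)-\ell I(\eta)+O(\epsilon n),\\
(n-S_{t'}\chi_i(y))^+&=n_i-\ell\chi_i(\eta)+O(\epsilon n)\qquad(i\le j).
\end{align*}
Apply \eqref{ind} with $j-1$ to each $(y,t')$. The resulting sets have bounded overlap, and lie in the set in \eqref{ind} if $C'_j$ is large. The logarithm of their total mass is at least
\[
S_t\varphi(x)-\sum_{i\le j}\beta_in_i+\ell(G_j-H_j)(\eta)-O(\epsilon n).
\]
Since $\epsilon$ is arbitrary, \eqref{ind} follows.
\end{proof}

Let $\pp^*(v)$ be the maximum of $\prod_i\pp(v_i)$ over the decompositions of $v$ into $d$ possibly empty blocks. Then $\sum_{|v|\le N}\pp^*(v)\le(N+1)^d$.

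\begin{proposition}\label{typ}
With probability $1$, for all Gibbs measures $\mu,\eta$ and $\eta$-almost every $x$, there are sets $\mathcal P_n$ of pairs of words $(u,v)$, $|uv|\le N$, with the following properties for large $n$.
\begin{itemize}
\item[(a)] $\mathcal P_n$ is closed under replacing $v$ by a prefix.
\item[(b)] Only $e^{o(n)}$ words $u$ occur. They satisfy $\phi(u)=|u|\int\phi\,d\eta+o(n)$ for $\phi=\varphi,\chi_1,\dots,\chi_d$.
\item[(c)] Every word of length $N$ meeting $B(x,r)$ equals $uv$ for some $(u,v)\in\mathcal P_n$ with $\chi_d(u)\ge n-o(n)$.
\item[(d)] The sum of $\pp^*(v)W(uv)/W(u)$, over the pairs in $\mathcal P_n$ such that $uv$ meets $B(x,r)$, is at most $e^{o(n)}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of (iii)]
A convex piecewise affine function is minimized at a vertex, so
\begin{equation}\label{avar}
a(\eta)=\min_{\theta\ge1/\chi_d(\eta)}\Big(\theta I(\eta)+\sum_{i<d}\beta_i(1-\theta\chi_i(\eta))^+\Big).
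\end{equation}
By (ii) with $t=\lceil\theta n\rceil$, $\theta>1/\chi_d(\eta)$, and Birkhoff's theorem, the upper local dimension of $\mu$ is at most $a(\eta)$ at $\eta$-almost every point.

For the converse, fix $u$ as in (c). Cut each corresponding $v$ at the first times when $\chi_d,\dots,\chi_1$ of the extension of $u$ reach $n$, and discard the tail. This gives a word $v_dv_{d-1}\cdots v_1$ with $|v_d|=o(n)$. Put $X_j=(\varphi+\Psi^{b_j})(v_j)$ for $j<d$. Then
\begin{gather*}
\log\frac{W(uv_d\cdots v_j)}{W(u)}=\sum_{i=j}^{d-1}\chi^i(v_i)+o(n),\\
\sum_{j<d}X_j=\varphi(v_d\cdots v_1)+\sum_{i<d}\beta_i(n-\chi_i(u))^++o(n).
\end{gather*}
By \eqref{univ} and \eqref{phij},
\[
e^{Y_j}\le e^{o(n)}\pp^*(v_d\cdots v_j)\,W(uv_d\cdots v_j)/W(u).
\]
By (a) and (d), Lemma~\ref{abel} applies with $M=o(n)$. So the words attached to $u$ contribute at most
\[
\exp\Big(\varphi(u)-\sum_{i<d}\beta_i(n-\chi_i(u))^++o(n)\Big)
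\]
to $\mu(B(x,r))$. By (b), (c) and \eqref{avar}, the sum over $u$ is at most $r^{a(\eta)-o(1)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{up}}\label{pup}

Choose $J$ with $\rho=2^{-J}\asymp e^{-\sqrt n}$. Put $c=c_J$, so that $c\le\rho^2$ and $\log(1/c)=O(\sqrt n\log n)$. Choose $m\asymp\sqrt n$ with $\lambda_1^m\le\rho^{-1/2}$, and fix $L$ with $\lambda^{L+1}/(1-\lambda)\le1/2$. We condition on all coefficients of generation other than $J$. Let $F^\circ$, $g_u^\circ$ be the maps in which those of generation $J$ are set to zero. Then $|g_u-g_u^\circ|\lesssim\rho^2$ for all words and all samples.

\begin{lemma}\label{trans}
Let $w_1,\dots,w_k\in\rho\Gamma$ be such that the balls $B(w_l,4\rho)$ are disjoint in $\mathbb T$, and let $S$ be their union. Freeze all coefficients except the $\pi_{J,w_l}$. Let $y_l=g_{v_l}(z_l)$, with $z_l$ fixed and $v_l$ nonempty. Suppose that for all values of the free coefficients, $y_l\in B(w_l,3\rho)$ and $F^sy_l\notin S$ for $1\le s\le L$. Then $(y_1,\dots,y_k)$ has a density bounded by $(Cc^{-d})^k$, with $C$ independent of $k$.
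\end{lemma}

The proof is given in Section~\ref{ptrans}. Fix $v$ with $|v|<\ell$ and $p[v]>0$, and put
\[
u=u_0v,\quad T=U\cap g_u^{-1}R,\quad\nu_v=\sum_{|vv'|=\ell}\frac{p[vv']}{p[v]}\,(g_{v'})_*(\Leb|_U).
\]
For $w\in\rho\Gamma$ let $T_w=T\cap(w+\rho Q)$. Call $w$ \emph{heavy} for $v$ if $\nu_v(T_w)>\exp(n^{3/5})\Leb(T_w)$. We first show that it is unlikely that $n^3$ points are heavy.

Say that $w$ \emph{hits} $w'$ if one of the following points lies within $10\lambda_1^L\rho$ of $w'$ in $\mathbb T$: $g^\circ_{u'}(w)$ for a nonempty suffix $u'$ of $u$, or $(F^\circ)^s(w)$ for $1\le s\le L$. Among the points of $\rho\Gamma$ near $U$, each hits $O(n)$ others. Only $O(n)$ hit themselves, because $\mathrm{Id}-g^\circ_{u'}$ and $(F^\circ)^s-\mathrm{Id}$ have uniformly Lipschitz inverses. A directed graph of out-degree at most $\Delta$ without loops is $(2\Delta+1)$-colourable. So for large $n$, any $n^3$ of these points contain $w_1,\dots,w_n$ which are $10\rho$-separated in $\mathbb T$ and have no hits among them.

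Fix such a tuple and freeze the other coefficients. The backward orbit of $w_l+\rho Q$ along $u$ avoids $S$, so the sets $T_{w_l}$ are now non-random. If $g_{v'}(z)\in T_{w_l}$ for one value of the free coefficients, then it satisfies the hypotheses of Lemma~\ref{trans} for all values. Expanding the product, we get
\[
\E\prod_l\nu_v(T_{w_l})\le(Cc^{-d})^n\prod_l\Leb(T_{w_l}).
\]
So all the $w_l$ are heavy with probability at most $(Cc^{-d}e^{-n^{3/5}})^n$. There are at most $(C\rho^{-d})^n$ tuples and $e^{O(n)}$ words $v$. Hence, outside an event of probability $\exp(-n^{3/2})$, every $v$ has fewer than $n^3$ heavy points.

Now build a tree rooted at the empty word. The children of $v$ are the words $vv'$ of positive mass, with $|v'|=\min(m,\ell-|v|)$, such that $v'$ meets $w+\rho Q$ for some heavy $w$. By \eqref{mult} there are $O(n^3)$ children, so the tree has $e^{O(\sqrt n\log n)}$ vertices. Let $\Sigma(v)$ be the part of the sum in the proposition coming from words with prefix $v$. For $|v|<\ell$,
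\[
\Sigma(v)=p[v]\,\nu_v(T)\le e^{n^{3/5}}p[v]\,V(u_0v,R)+\sum_{\text{children}}\Sigma(vv').
\]
For $|v|=\ell$ we have $\Sigma(v)=p[v]V(u_0v,R)$. Summing over the tree proves the proposition. \qed

\subsection{Proof of Proposition~\ref{down}}

There are countably many triples $(j,\W,K)$ with $K$ an integer; fix one. In this subsection we use a finer generation $J$, with $\rho=2^{-J}\asymp\exp(-n^{3/4})$. Put
\[
c=c_J,\quad m_1=\lceil n^{4/5}\rceil,\quad\delta=n^{-2},\quad\sigma=e^{-n}\lambda_1^{-3Kn}.
\]
By (A2), cells of order $m_1$ have diameter $o(c)$. Let $\mathcal R$ be the event that $\W$ is $j$-rich for all values of the coefficients of generation $J$. If $\W$ is $j$-rich for $F$, then $\mathcal R$ holds for large $n$.

A \emph{plate} is a set $R=\{y:|y_{\le j}-\xi|\le\sigma\}$. Let $R^-$ and $R^+$ be the concentric sets of half and double width. Call $R$ \emph{listed} if it intersects $U$ and $\xi\in\frac\sigma2\mathbb Z^j$. There are $e^{O(n)}$ listed plates. By the choice of $\sigma$, both volume bounds of Lemma~\ref{geo} apply at all the times and radii used below.

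Let $\vartheta$ be the density on $\mathbb T$ of the probability measure
\[
(\#\W_\ell)^{-1}\sum_{v\in\W_\ell}(g_v)_*(\Leb|_Q).
\]

\smallskip\noindent\emph{Step 1: an upper bound.}
For a cell $E$ of order $t$, let $E^+$ be the $F^t$-preimage of the $1$-neighbourhood of $F^tE$. Let $\mathcal E$ be the event that
\begin{equation}\label{apriori}
\int_{E\cap R}\vartheta\circ F^t\le\Lambda^2\Leb(E^+\cap R^+)
\end{equation}
for all $\ell\le Kn$, all plates $R$ and all cells $E$ of order $t\le2Kn$. Change variables by $F^t$ and reduce modulo $\Gamma$. The left side is then at most $O(\Leb E)$ times a sum of boundedly many expressions $\sum_vp[v]V(u_0v,R')$. Here $p$ is uniform on $\W_\ell$, $R'$ is listed, and $\chi^j(u_0)=S_t\chi^j|_E+O(1)$. When the conclusion of Proposition~\ref{up} holds, Lemma~\ref{geo} and \eqref{rich} bound each expression by $O(\Lambda\sigma^je^{\chi^j(u_0)})$. If $E\cap R\ne\emptyset$, the lower bound in Lemma~\ref{geo} now gives \eqref{apriori}. Therefore
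\begin{equation}\label{rare}
\PP(\mathcal R\setminus\mathcal E)\le\exp(O(n)-n^{3/2}).
\end{equation}

\smallskip\noindent\emph{Step 2: choice of a hole.}
After a translation by $\Gamma$, $x=g_u(z)$ with $|u|=t$ and $z\in Q$. Choose a listed $R$ with $x\in R^-$, and put $T=g_u^{-1}R$, $T^\pm=g_u^{-1}R^\pm$. A \emph{hole} is a ball $O=B(o,\delta)$ with $o\in\frac\delta4\mathbb Z^d\cap B(0,3)$. We write $\kappa O=B(o,\kappa\delta)$. Visits to a hole are understood modulo $\Gamma$. Put
\[
\vartheta_O(y)=\vartheta(F^{m_1}y)\,\mathbf 1\{F^iy\notin O\text{ for }0\le i<m_1+\ell\}.
\]
By bounded distortion, $\int_{\mathbb T}\vartheta\circ F^{m_1}\ge2\kappa_0$ for a constant $\kappa_0>0$. Let $L'$ be a large constant, fixed in Step 3. Call $O$ \emph{good} for $(u,R,\ell)$ if:
\begin{itemize}
\item[(H1)] $g_{u'}(O)$ avoids $O$ for every nonempty suffix $u'$ of $u$;
\item[(H2)] $T^-$ intersects $\frac14O$;
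\item[(H3)] $F^i(O)$ avoids $2O$ for $1\le i\le L'$, for all values of the coefficients of generation $J$;
\item[(H4)] $\int_{\mathbb T}\vartheta_O\ge\kappa_0$.
\end{itemize}
The set $T^-$ contains an entire Lipschitz graph through $z$, so $\gtrsim n^2$ holes satisfy (H2). As in Section~\ref{pup}, only $O(n)$ holes violate (H1) or (H3). The images of the measure $(\vartheta\circ F^{m_1})\Leb$ under $F^i$, $i<m_1+\ell$, have total mass $O(n)$. Since holes have bounded overlap, only $O(n)$ violate (H4). So a good hole exists for large $n$.

Now fix non-random data $(u,R,\ell,O)$. Call a coefficient \emph{free} if it has generation $J$ and its wavelet is supported in $O$. Let $\mathcal G$ be the $\sigma$-algebra generated by the others. Orbits avoiding $O$ do not depend on the free coefficients. Hence $\vartheta_O$ and the goodness of $O$ are $\mathcal G$-measurable. So are
\begin{align*}
\Theta(y)&=\vartheta_O(F^{m_1}y)\,\mathbf 1\{F^iy\notin O\text{ for }0\le i<m_1\},\\
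\mathcal B&=\{y:F^iy\in2O\text{ for some }0\le i<m_1\}.
\end{align*}
If $O$ is good, then $T\cap O$ and
\[
\tau=\sigma^j/\|\wedge^jDg_u(o)\|\asymp\sigma^je^{\chi^j(u)}
\]
are $\mathcal G$-measurable too. Lemma~\ref{geo} shows that $T_0=T\cap\frac12O$ has measure $\asymp\tau\delta^{d-j}$. We study
\[
Z=\int_{T_0}\Theta(Fy)\,dy\le\int_{T_0}\vartheta\circ F^{m_0}.
\]

\smallskip\noindent\emph{Step 3: the conditional mean.}
Let $O$ be good and let $B$ be any ball of radius $c$. Most of $\frac12B$ is filled by cells of order $m_1$, so (H4) gives $\int_{B/2}\vartheta_O\circ F^{m_1}\gtrsim\Leb B$. Suppose that a cell $E$ of order $2m_1$ contains a point of $\frac12B$ which visits $O$ before time $m_1$. Then $E\subset B\cap\mathcal B$, and $\int_E\vartheta\circ F^{2m_1}\lesssim\Leb E$. Removing these cells gives
\[
\int_B\Theta\ge C^{-1}\Leb B-C\Leb(B\cap\mathcal B).
\]
For $y\in T_0$, some free wavelet equals $1$ at $y$. Given all other coefficients, $Fy$ is uniform in a ball of radius $c$. Thus
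\begin{equation}\label{mean}
\E(Z\mid\mathcal G)\ge C^{-1}\Leb T_0-C\,\E\big(\Leb(T_0\cap F^{-1}\mathcal B)\mid\mathcal G\big).
\end{equation}

We bound the last measure for every sample. By (H3), only visits to $2O$ at times $L'<i\le m_1$ matter. Let $\delta_i=\min(\delta_*,\lambda^{-i}\delta)$, where $\delta_*$ is a small constant depending on $\Gamma$. In each translate of $2O$ which intersects $F^iT_0$, choose a point $\zeta$ of the intersection. By Lemma~\ref{geo},
\[
\Leb(F^iT\cap B(\zeta,4\delta))\lesssim(\delta/\delta_i)^{d-j}\Leb(F^iT^+\cap B(\zeta,\delta_i)).
\]
The sets $F^{-i}B(\zeta,\delta_i)$ are disjoint and lie in $2O$, and the Jacobian of $F^i$ has bounded distortion on each. So the points of $T_0$ visiting $2O$ at time $i$ have measure $\lesssim(\lambda^i+\delta)\tau\delta^{d-j}$. The sum over $i$ is $\lesssim(\lambda^{L'}+m_1\delta)\tau\delta^{d-j}$, with a constant independent of $L'$. For $L'$ and $n$ large, \eqref{mean} gives
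\[
\E(Z\mid\mathcal G)\gtrsim\tau\delta^{d-j}.
\]

\smallskip\noindent\emph{Step 4: concentration.}
Write $Z=\sum_wZ_w$ according to the sets $w+\rho Q$, $w\in\rho\Gamma$. Only $O((\delta/\rho)^{d-j})$ of them intersect $T_0$. Let
\[
\widetilde Z=\sum_w\min(Z_w,\Lambda^3\tau\rho^{d-j}).
\]
On $\mathcal E$, apply \eqref{apriori} to the $g_u$-images of the cells of order $m_0$ intersecting $w+\rho Q$. This gives
\[
Z_w\lesssim\Lambda^2\Leb(T^+\cap B(w,2\rho))\lesssim\Lambda^2\tau\rho^{d-j},
\]
so $\widetilde Z=Z$ on $\mathcal E$. Always $Z\le e^{O(n)}\Leb T_0$. Hence $\E(\widetilde Z\mid\mathcal G)\gtrsim\tau\delta^{d-j}$ whenever $\PP(\mathcal E^c\mid\mathcal G)\le\exp(-n^{5/4})$. By \eqref{rare} and Markov's inequality, this last condition holds on $\mathcal R\in\mathcal G$ outside a set of probability $\exp(-n^{5/4})$.

Each $Z_w$ depends on boundedly many free coefficients, and each free coefficient affects boundedly many $Z_w$. We use McDiarmid's inequality \cite{Mc}: a function of independent variables, which oscillates by at most $a_i$ in the $i$-th variable, falls $y$ below its mean with probability at most $\exp(-2y^2/\sum a_i^2)$. It shows that $\widetilde Z$ is below half its conditional mean with conditional probability at most
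\[
\exp\big(-C^{-1}\Lambda^{-6}(\delta/\rho)^{d-j}\big)\le\exp(-n^2).
\]
There are $e^{O(n)}$ choices of $(u,R,\ell,O)$. So almost surely, for all large $n$ for which $\mathcal R$ holds, and all data with $O$ good,
\[
\int_{T_0}\vartheta\circ F^{m_0}\gtrsim\tau\delta^{d-j}.
\]

\smallskip\noindent\emph{Step 5: counting cells.}
The integrand is supported on cells of order $m_0+\ell$ which $F^{m_0}$ maps onto translates of $g_v(Q)$, $v\in\W_\ell$. By Lemma~\ref{geo}, such a cell contributes at most $(\#\W_\ell)^{-1}\tau e^{\chi^j(v)+O(m_0)}$. So the required number of these cells intersect $T_0$. Choose a point of $T_0$ in each and apply $g_u$. The bound on $|y-x|$ is the last assertion of Lemma~\ref{geo}. \qed

\subsection{Proof of Proposition~\ref{typ}}

We return to the notation of Section~\ref{pup}, and choose $m'\asymp\sqrt n$ with $\lambda^{m'}\le\rho^2$. Distances to orbits are taken in $\mathbb T$. The definitions of aperiodicity, exit time, $\mathcal N_\omega$ and $\mathcal P_\omega$ below depend only on $F^\circ$.

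For $\omega\in\A^{2N}$ put $x_t=g^\circ_{\omega_{t+1}\cdots\omega_{2N}}(0)$ and $\mathcal X=\{x_0,\dots,x_N\}$. Call $\omega$ \emph{aperiodic} if $\dist((F^\circ)^sx_t,x_t)\ge\sqrt\rho$ for $1\le s\le L$ and $t\le N+1$. For a word $\xi$ with $|\xi|\le N$ and $t\le|\xi|-m'$, put $y_t=g^\circ_{\xi_{t+1}\cdots\xi_{t+m'}}(0)$. The \emph{exit time} of $\xi$, if it exists, is the least such $t$ with
\[
\dist(y_t,\mathcal X)>20(t+1)\rho.
\]
Let $\mathcal N_\omega$ be the set of words $u$, $|u|\le N$, such that $g^\circ_{u'}(U)$ comes within $\sqrt\rho$ of $\mathcal X$ for every subword $u'$ of length $m$. By \eqref{mult} there are $O(n)$ possible subwords, so $\#\mathcal N_\omega\le e^{O(\sqrt n\log n)}$. Let $\mathcal P_\omega$ consist of the pairs $(u,v)$ with $u\in\mathcal N_\omega$ and $|uv|\le N$, such that either $|v|<m'$ or $uv$ has exit time $|u|$. This set satisfies (a). For aperiodic $\omega$ put
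\[
Z(\omega)=\sum_{(u,v)\in\mathcal P_\omega}\pp^*(v)\,\frac{W(uv)}{W(u)}\,\mathbf 1\{uv\text{ meets }B(g_\omega0,2r)\},
\]
and put $Z(\omega)=0$ otherwise.

We claim that $\E(Z(\omega)\mid F^\circ)\le e^{O(\sqrt n\log n)}$. For $|v|<m'$ we have $W(uv)/W(u)\le e^{O(\sqrt n)}$. So it suffices to show, when $uv$ has exit time $t=|u|$, that
\begin{equation}\label{first}
\E\Big(\frac{W(uv)}{W(u)}\,\mathbf 1\{uv\text{ meets }B(g_\omega0,2r)\}\Bigm|F^\circ\Big)\lesssim c^{-d}.
\end{equation}
If $t=0$ the indicator vanishes, since $r=o(\rho)$. Let $t\ge1$. Choose $w\in\rho\Gamma$ within $\rho$ of $y_t$, and freeze all coefficients except $\pi_{J,w}$. We make three observations.

First, $y_{t-1}$ is within $O(n\rho)$ of $\mathcal X$, so $y_t$ is within $O(n\rho)$ of one of $x_1,\dots,x_{N+1}$. By aperiodicity, Lemma~\ref{trans} applies to $g_v(z)$ for every $z$ in the $1$-neighbourhood $U^+$ of $U$.

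Second, the backward orbit of $B(w,2\rho)$ along $u$ stays within $(20t+4)\rho$ of $\mathcal X$, whereas $B(w,4\rho)$ is at distance more than $(20t+15)\rho$ from $\mathcal X$. So $g_u$ restricted to $B(w,2\rho)$ does not depend on $\pi_{J,w}$.

Third, the first $N+1$ points of the orbit of $g_\omega0$ avoid $B(w,4\rho)$. So $g_\omega0$ stays within $r$ of a point $x^*$ which does not depend on $\pi_{J,w}$.

Thus $E=B(w,2\rho)\cap g_u^{-1}B(x^*,C'r)$ does not depend on $\pi_{J,w}$. If $C'$ is large, Lemma~\ref{geo} and \eqref{vol} give, for every value of $\pi_{J,w}$, both $\Leb E\lesssim W(u)$ and
\[
W(uv)\,\mathbf 1\{uv\text{ meets }B(g_\omega0,2r)\}\lesssim\int_{U^+}\mathbf 1_E(g_vz)\,dz.
\]
Lemma~\ref{trans} now gives \eqref{first}, and hence the claim.

By Markov's inequality and the Borel--Cantelli lemma, almost surely $\sum_\omega\pp(\omega)Z(\omega)\le\Lambda$ for large $n$. Fix such a sample and a Gibbs measure $\eta$. Let $x=\Pi(\bar\omega)$ with $\bar\omega$ typical for the lift of $\eta$. Let $\omega$ be its prefix of length $2N$, and put $\mathcal P_n=\mathcal P_\omega$. Then $\dist(x_t,F^tx)=O(\rho^2)$ for $t\le N+1$.

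Balls of radius $O(\sqrt\rho)$ around the points of period at most $L$ have $\eta$-measure $O(\rho^{\theta/2})$. So $\omega$ is aperiodic for large $n$. By \eqref{univ}, for each $\epsilon>0$ the event $Z(\omega)>e^{\epsilon n}$ has measure at most $e^{o(n)-\epsilon n}$. This proves (d).

By the large deviation bound, $S_m\phi(F^tx)=m\int\phi\,d\eta+o(m)$ uniformly in $t\le N$, for each $\phi$ in (b). Every subword $u'$ of length $m$ of a word in $\mathcal N_\omega$ satisfies $\phi(u')=S_m\phi(F^tx)+O(1)$ for some $t\le N$. This proves (b).

Finally, let $\xi$ have length $N$ and meet $B(x,r)$. Split it as $uv$ at its exit time, or at $N-m'+1$ if it has none. Then $(u,v)\in\mathcal P_\omega$. In the second case $\chi_d(u)\ge n-O(m')$. In the first case $F^{|u|}$ sends $x$ and a point of $g_\xi(U)\cap B(x,r)$ to points at distance at least $\rho$. By bounded distortion $re^{\chi_d(u)}\gtrsim\rho$. This proves (c). \qed

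\subsection{Proof of Lemma~\ref{trans}}\label{ptrans}

Take two values $\pi,\pi'$ of the free coefficients, with maps $F,F'$, and put $\Delta=c\max_l|\pi_l-\pi'_l|$. Then $|F-F'|\le\Delta\mathbf 1_S$. Hence for each letter $e$,
\[
|g_e\zeta-g'_e\zeta'|\le\lambda\big(|\zeta-\zeta'|+\Delta\mathbf 1_S(g_e\zeta)\big).
\]
Iterate this along $v_l$ with its first letter removed. Since $F^sy_l\notin S$ for $1\le s\le L$, we get
\[
|Fy_l-F'y'_l|\le\Delta\lambda^{L+1}/(1-\lambda)\le\Delta/2.
\]
On the other hand $Fy_l-F'y_l=c(\pi_l-\pi'_l)$. For an index $l$ realizing $\Delta$, it follows that $\lambda_1|y_l-y'_l|\ge\Delta/2$. So $\pi\mapsto(y_1,\dots,y_k)$ is injective, and its inverse is $(2\lambda_1/c)$-Lipschitz for the maximum norm on $\R^{dk}$. Such a map multiplies Lebesgue measure by at most $(2\lambda_1/c)^{dk}$. \qed

\end{document}
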